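\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{{\mathbb P^1}}
\newcommand{\Aff}{{\mathbb A^1}}
\newcommand{\gm}{\mathbf{G_m}}
\newcommand{\dv}{\mathfrak D}
\newcommand{\dif}{\mathbf d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{res}
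\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\title[A short proof of the Arinkin--Fedorov equivalence]{A short proof of the Arinkin--Fedorov equivalence for irregular rank two connections on $\mathbb P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Langlands duality; Connections with irregular singularities; Apparent singularities; Twisted differential operators.}

\begin{abstract}
Arinkin and Fedorov proved that quasi-coherent sheaves on a moduli stack of rank two connections on $\PP$, with polar divisor of degree four, are derived equivalent to twisted $\cD$-modules on a projective line with doubled points. We give a short proof of this theorem that treats all polar divisors at once. We push the kernel of the transform forward along the apparent singularity map and check, by a calculation with one $2\times2$ matrix, that the result is locally free of rank two over the twisted differential operators. The equivalence then follows from the cohomology of line bundles on $\PP$.
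\end{abstract}

\maketitle

\section{Introduction}

The categorical Langlands correspondence for $GL(r)$ compares two derived categories attached to a curve: that of $O$-modules on the stack of rank $r$ connections, and that of $\cD$-modules on the stack of rank $r$ bundles (see~\cite[Section~6.2]{Frenkel}). If the connections have poles, the bundles acquire parabolic structures and the $\cD$-modules become twisted.

For rank two connections on $\PP$ with polar divisor of degree four, the stack of parabolic bundles can be replaced by a non-separated curve $P$. Here the equivalence was constructed by Arinkin~\cite{Arinkin} for $SL(2)$-connections with simple poles, and by Arinkin and Fedorov~\cite[Theorem~2]{AF} for $GL(2)$-connections whose poles may be irregular. Both proofs go through two orthogonality relations. The harder one is a calculation of cohomology on a non-proper moduli space. In~\cite{AF} it requires a projective compactification of that space, the Fourier--Mukai transform on a degenerate elliptic curve at the boundary, and a deformation to the case of simple poles, where~\cite{Arinkin} is applied.

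In this paper we reprove the theorem of Arinkin and Fedorov, for the same functor and under the same hypotheses (Theorem~\ref{MainTh}). We use neither the orthogonality relations nor any of the tools just listed. The moduli space of connections has an affine map to a second projective line $Q$, given by the position of the apparent singularity. The universal connection is an extension of two line bundles. Our main observation (Theorem~\ref{KeyTh}) is that, on $Q\times P$, the kernel of the transform is also an extension of two locally free rank one modules over the twisted differential operators. The second extension computes the transform on a pair of generators, and the first one computes morphisms out of their images. The argument applies to unbounded derived categories as well.

Several ingredients are borrowed. The apparent singularity and its dual coordinate are classical in the theory of Painlev\'e equations; see~\cite{LS,DL} for normal forms close to the one in Section~\ref{NORMAL}. The formal diagonalization in Lemma~\ref{Formal} is also classical. Lemma~\ref{Split} and Proposition~\ref{DirectIm} are elementary facts found in~\cite[Sections~4 and~7.2]{AF}. The operators $\delta$ and $H$ of Section~\ref{KERNEL} are essentially the generators of an algebra studied in~\cite[Section~7.3]{AF}, where a comparison of associated graded objects is also made. The use of two line bundles as generators is due to Beilinson~\cite{Beilinson}. Everything we need about connections is proved below.

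\begin{remark*}
There is another route to equivalences of this kind. Rains~\cite{Rains1,Rains2} develops a general theory of noncommutative surfaces, in which derived categories are described by semiorthogonal decompositions. From it he obtains derived equivalences between such surfaces and two-dimensional moduli spaces of differential or difference equations. Our use of generators is similar in spirit, but does not rely on that theory. For work on the orthogonality method with five simple poles, see~\cite{Matsubara}.
\end{remark*}

\subsection{Conventions}\label{CONV}
The ground field is $\C$, and schemes are locally of finite type. Sheaves of modules are quasi-coherent, and differential operators act on the left. We write $D(\,\cdot\,)$ and $D^b(\,\cdot\,)$ for the unbounded and bounded derived categories of such modules, and $\pr_1$, $\pr_2$ for the projections of a product. A set of objects \emph{generates} a triangulated category if every non-zero object receives a non-zero map from a shift of one of them. We use three standard facts.
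\begin{enumerate}
\item[(i)] On a Noetherian scheme $X$, the category $D(X)$ is equivalent to the derived category of all $O_X$-modules with quasi-coherent cohomology \cite[Tag~09T4]{Stacks}. In particular, $\RHom(\cE,\,\cdot\,)=R\Gamma(X,\cE^{-1}\otimes\,\cdot\,)$ for a line bundle $\cE$. This functor commutes with direct sums, that is, $\cE$ is compact.
\item[(ii)] If a triangulated category with direct sums is generated by a set of compact objects, then it is the only strictly full triangulated subcategory that contains these objects and is closed under direct sums \cite[Lemma~2.2.1]{SS}.
\item[(iii)] For $\cG\in D(\PP)$, the resolution of the diagonal~\cite{Beilinson} gives an exact triangle
\[
R\Gamma(\PP,\cG(-1))\otimes O(-1)\to R\Gamma(\PP,\cG)\otimes O\to\cG.
\]
Hence $\cG$ is zero (resp.\ bounded) if $R\Gamma(\PP,\cG)$ and $R\Gamma(\PP,\cG(-1))$ are.
\end{enumerate}

\section{Main Results}

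\subsection{The moduli stack}\label{MODST}
We keep the setting of~\cite[Section~2]{AF}. Fix an effective divisor $\dv=\sum n_ix_i$ of degree $4$ on $\PP$, with distinct $x_i$ and $n_i>0$. At each $x_i$ fix two polar parts of 1-forms $\alpha_i^\pm$, subject to the following conditions.
\begin{enumerate}
\item[(a)] The $\alpha_i^\pm$ have poles of order at most $n_i$, and $\alpha_i^+-\alpha_i^-$ has a pole of order exactly $n_i$.
\item[(b)] The number $d:=-\sum_i\res(\alpha_i^++\alpha_i^-)$ lies in $\Z$.
\item[(c)] $\sum_i\res\alpha_i^{\sigma_i}\notin\Z$ for every choice of signs $\sigma_i$.
\item[(d)] $\res(\alpha_i^+-\alpha_i^-)\notin\Z$ whenever $n_i=1$.
\end{enumerate}

A \emph{family of connections} over a scheme $S$ is a rank two bundle $L$ on $S\times\PP$ with an $O_S$-linear connection $\nabla:L\to L\otimes\Omega_\PP(\dv)$. It has \emph{formal type $\alpha$} if, locally on $S$, its restriction to the formal disc at each $x_i$ is diagonal in some basis, with diagonal entries whose polar parts are $\alpha_i^+$ and $\alpha_i^-$. Let $\cM$ be the stack of such families, and let $\xi$ be the universal family. By the residue theorem, $\deg L=d$ for $(L,\nabla)\in\cM$.

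Scalar automorphisms of connections give an action of $\gm$ on every sheaf on $\cM$. Let $D(\cM)^{(-1)}$ and $D^b(\cM)^{(-1)}$ be the derived categories of sheaves of weight $-1$; the bundle $\xi$ has weight $1$.

\subsection{Twisted differential operators}
Put $U:=\PP-\dv$. Let $P$ be the union of two copies $\mathbb P^1_+$ and $\mathbb P^1_-$ of $\PP$ glued along $U$. Denote by $j:U\to P$ the embedding, by $\wp:P\to\PP$ the projection, and by $x_i^\pm\in\mathbb P^1_\pm$ the points over $x_i$. The sheaf of twisted differential operators
\[
\cD=\cD_{P,\alpha}\subset j_*\cD_U
\]
coincides with $\cD_U$ on $U$. Near $x_i^\pm$ it is generated by $O_P$ and $\partial_z-\alpha_i^\pm/\dif z$, where $z$ is a local coordinate. For $k\in\Z$ we have a left $\cD$-module $\cD(k):=\cD\otimes_{O_P}\wp^*O(k)$.

\subsection{The integral transform}
Let $\xi_\alpha$ be the $O_\cM\boxtimes\cD$-submodule of $(\id\times j)_*(\xi|_{\cM\times U})$ generated by $(\id\times\wp)^*\xi$. This is the family of middle extensions used in~\cite{AF}: compare formula~\eqref{MiddleExt} below with~\cite[Remark~2.2]{AF}.

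\begin{Theorem}[Arinkin--Fedorov]\label{MainTh}
If $d$ is odd, then
\[
\Phi:\cF\mapsto R\pr_{2,*}(\xi_\alpha\otimes\pr_1^*\cF)
\]
is an equivalence $D^b(\cM)^{(-1)}\to D^b(\cD_{P,\alpha})$.
\end{Theorem}

We shall see that $\Phi$ is also an equivalence $D(\cM)^{(-1)}\to D(\cD_{P,\alpha})$. The translation of Theorem~\ref{MainTh} into the language of parabolic bundles \cite[Section~9]{AF} is a separate matter, and we do not revisit it.

\begin{Remark}\label{Degree}
It is enough to treat $d=-1$. Indeed, let $t$ be a local parameter at $x_1$ and let $m\in\Z$. Replacing $L$ by $L(mx_1)$ subtracts $m\,\dif t/t$ from both $\alpha_1^\pm$, preserves (a)--(d), and adds $2m$ to $d$. Near $x_1^\pm$ the new ring of differential operators is $t^{-m}\cD t^m$. Thus tensoring with $\wp^*O(mx_1)$ identifies the old and the new categories of $\cD$-modules, and takes the old kernel to the new one. \emph{From now on $d=-1$.}
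\end{Remark}

\subsection{The plan of proof of Theorem~\ref{MainTh}}
We deduce the theorem from three statements. Let $M$ be the stack of triples $(L,\nabla,s)$, where $(L,\nabla)$ is a family of formal type $\alpha$ over $S$, and $s$ is a section of $L$ that is non-zero on every fiber of $S\times\PP\to S$. The pullbacks of $\xi$ and $\xi_\alpha$ to $M$ are denoted by the same letters. Let $Q$ be another copy of $\PP$.

\begin{Proposition}\label{StackProp}
The stack $M$ is a scheme of finite type, and $\cM\simeq M\times B(\gm)$. Under this isomorphism the universal family becomes $\xi\boxtimes\chi$, where $\chi$ is the identity character of $\gm$. There are an affine morphism $\rho:M\to Q$ and an exact sequence on $M\times\PP$
\begin{equation}\label{FirstSeq}
0\to O_M\boxtimes O_\PP\xrightarrow{\ s\ }\xi\to\rho^*O(1)\boxtimes O(-1)\to0.
\end{equation}
\end{Proposition}
This is proved in Section~\ref{MODULI}.

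Let $\xi^\pm$ be the restriction of $\xi_\alpha$ to $M\times\mathbb P^1_\pm$. We view it as a subsheaf of $\xi(*\dv):=\bigcup_k\xi(k\dv)$ on $M\times\PP$.

\begin{Proposition}\label{DirectIm}
The inclusions give an exact sequence of $M$-flat sheaves
\[
0\to\xi\to\xi^+\oplus\xi^-\to\xi(*\dv)\to0.
\]
\end{Proposition}
This is proved in Section~\ref{LOCAL}.

The third statement is a counterpart of~\eqref{FirstSeq} in which the two factors exchange roles. Set $\cK:=(\rho\times\id_P)_*\xi_\alpha$.

\begin{Theorem}\label{KeyTh}
There is an exact sequence of $O_Q\boxtimes\cD$-modules on $Q\times P$
\begin{equation}\label{SecondSeq}
0\to O_Q\boxtimes\cD\xrightarrow{\ s\ }\cK\to O_Q(-1)\boxtimes\cD(1)\to0.
\end{equation}
\end{Theorem}
This is proved in Section~\ref{KERNEL}.

\begin{proof}[Proof of Theorem~\ref{MainTh}]
By Proposition~\ref{StackProp}, the functor $\cF\mapsto\cF\boxtimes\chi^{-1}$ identifies $D(M)$ with $D(\cM)^{(-1)}$. So we regard $\Phi$ as a functor $D(M)\to D(\cD)$, given by the same formula. The tensor product in this formula is exact by Proposition~\ref{DirectIm}. The direct image is computed by the \v Cech complex of a cover of $M$ by preimages of two affine lines in $Q$. Hence $\Phi$ commutes with direct sums and preserves boundedness.

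Below, $k\in\{0,1\}$ and $\cE_k:=\rho^*O(-k)$. Recall that $R\Gamma$ takes the line bundles $O$, $O(-1)$, $O(-2)$ on $\PP$ to $\C$, $0$, $\C[-1]$, respectively.

\emph{Step 1. We have $\Phi(\cE_k)\simeq\cD(k)[-k]$.} Since $\rho$ is affine,
\[
\Phi(\cE_k)=R\pr_{2,*}(\cK\otimes\pr_1^*O_Q(-k)).
\]
Now apply~\eqref{SecondSeq}. For $k=0$ only the submodule contributes, and for $k=1$ only the quotient does.

\emph{Step 2. The $\cE_k$ are compact generators of $D(M)$, and the $\cD(k)$ are compact generators of $D(\cD)$.} By adjunction,
\begin{equation}\label{Adj}
\begin{split}
\RHom(\cE_k,\cF)&=R\Gamma(Q,(\rho_*\cF)(k)),\\
\RHom_\cD(\cD(k),\cG)&=R\Gamma(\PP,(R\wp_*\cG)(-k)).
\end{split}
\end{equation}
This shows compactness. By fact~(iii) of Section~\ref{CONV}, it remains to see that $\rho_*$ and $R\wp_*$ kill no non-zero object. For $\rho_*$ this holds because $\rho$ is affine. For $R\wp_*$, use the Mayer--Vietoris triangle on $\PP$
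\begin{equation}\label{MV}
R\wp_*\cG\to\cG|_{\mathbb P^1_+}\oplus\cG|_{\mathbb P^1_-}\to(\wp\circ j)_*(\cG|_U).
\end{equation}
If $R\wp_*\cG=0$, then $\cG|_U=0$, since $\wp$ is an isomorphism over $U$. So the middle term vanishes too, and $\cG=0$.

\emph{Step 3. The map $\Phi:\Hom(\cE_k,\cF)\to\Hom(\Phi\cE_k,\Phi\cF)$ is bijective for all $\cF\in D(M)$.} Proposition~\ref{DirectIm} and~\eqref{MV} give $R\wp_*\Phi\cF=R\pr_{2,*}(\xi\otimes\pr_1^*\cF)$. Using Step~1 and~\eqref{Adj}, and then~\eqref{FirstSeq}, we obtain
\begin{align*}
\RHom(\Phi\cE_k,\Phi\cF)&\simeq R\Gamma\bigl(M\times\PP,\xi\otimes(\cF\boxtimes O(-k))\bigr)[k]\\
&\simeq R\Gamma(M,\cF\otimes\rho^*O(k))=\RHom(\cE_k,\cF),
\end{align*}
naturally in $\cF$. By the Yoneda lemma, the resulting bijection $\Hom(\cE_k,\cF)\to\Hom(\Phi\cE_k,\Phi\cF)$ has the form $h\mapsto\Phi(h)\circ g$ for a fixed $g\in\End(\Phi\cE_k)$. Taking $\cF=\cE_k$, we see that $g$ has a left inverse. The ring $\End(\Phi\cE_k)\simeq\End_\cD(\cD(k))$ embeds into $\Gamma(U,\cD_U)^{\mathrm{op}}$, so it has no zero divisors. Hence $g$ is invertible, and the claim follows.

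\emph{Step 4. The functor $\Phi:D(M)\to D(\cD)$ is an equivalence.} Consider the objects $\cE$ such that $\Hom(\cE,\cF)\to\Hom(\Phi\cE,\Phi\cF)$ is bijective for all $\cF$. They form a triangulated subcategory that is closed under direct sums and contains $\cE_0$ and $\cE_1$. By Step~2 and fact~(ii), $\Phi$ is fully faithful. Its essential image is therefore a triangulated subcategory closed under direct sums. It contains $\cD(0)$ and $\cD(1)$, so it is all of $D(\cD)$.

\emph{Step 5. If $\Phi\cF$ is bounded, then so is $\cF$.} In this case the complexes $\RHom(\cE_k,\cF)\simeq\RHom_\cD(\cD(k),\Phi\cF)[k]$ are bounded by the second formula in~\eqref{Adj}. The first formula and fact~(iii) show that $\rho_*\cF$ is bounded. Since $\rho$ is affine, so is $\cF$.
\end{proof}

\section{Connections near the poles}\label{LOCAL}
In this section we prove Proposition~\ref{DirectIm}.

\subsection{Coordinates}\label{COORD}
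Choose any point $\infty\in U$ and a coordinate $z$ on $\Aff=\PP-\{\infty\}$. A prime denotes the derivative with respect to $z$. Put $f(z):=\prod_i(z-x_i)^{n_i}$. Let $a^\pm(z)$ be the polynomials of degree at most $3$ such that $a^\pm\dif z/f$ has polar part $\alpha_i^\pm$ at each $x_i$. Conditions (a) and (d) give
\begin{equation}\label{NonRes}
a^+(x_i)-a^-(x_i)+kf'(x_i)\ne0\qquad\text{for all $i$ and all }k\in\Z.
\end{equation}
Set
\[
\delta:=f\partial_z,\qquad\partial_\pm:=\partial_z-a^\pm/f=f^{-1}(\delta-a^\pm).
\]
The ring of sections of $\cD$ over $\mathbb P^1_\pm-\{\infty\}$ is $\C[z]\langle\partial_\pm\rangle$. For a family of connections $(L,\nabla)$ over $S$, the operator $\delta$ acts on $L|_{S\times\Aff}$ through $\nabla$. It induces an $O_{S\times\dv}$-linear endomorphism of $L|_{S\times\dv}$.

\begin{Lemma}\label{Formal}
The family $(L,\nabla)$ has formal type $\alpha$ if and only if the characteristic polynomial of $\delta$ on $L|_{S\times\dv}$ is $(y-a^+)(y-a^-)$.
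\end{Lemma}
\begin{proof}
The condition is clearly necessary. Suppose that it holds. By~\eqref{NonRes}, $a^+-a^-$ is invertible on $\dv$. By the Cayley--Hamilton theorem, $(\delta-a^-)/(a^+-a^-)$ is an idempotent of trace one on $L|_{S\times\dv}$. Put $t:=z-x_i$. After shrinking $S$ to $\spec R$, we thus get a basis of $L$ over $R[[t]]$ in which the matrix $\Theta$ of $\delta$ is $\diag(a^+,a^-)$ modulo $t^{n_i}$.

Let $Y$ be an off-diagonal matrix over $R$ and let $k\ge n_i$. The change of basis $1+t^kY$ replaces $\Theta$ by
\[
\Theta+t^k\bigl([\Theta(x_i),Y]+kf'(x_i)Y\bigr)\pmod{t^{k+1}}.
\]
By~\eqref{NonRes}, we can choose $Y$ so as to remove the off-diagonal terms of order $k$. Doing this for $k=n_i,n_i+1,\dots$ makes $\Theta$ diagonal without changing it modulo $t^{n_i}$.
\end{proof}

\subsection{Proof of Proposition~\ref{DirectIm}}
We work at $x_i$ over a small affine base $\spec R$, and again put $t=z-x_i$. The completion of $\xi$ has a basis $v_+,v_-$ over $R[[t]]$ such that $\partial_\pm v_\pm\in R[[t]]v_\pm$. Thus $\partial_\pm$ preserves $R[[t]]v_\pm$. On the other hand, for every $k\in\Z$,
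\[
\partial_\pm(t^kv_\mp)\in f^{-1}t^k\bigl(kf'(x_i)+a^\mp(x_i)-a^\pm(x_i)+tR[[t]]\bigr)v_\mp.
\]
By~\eqref{NonRes}, this is $t^{k-n_i}v_\mp$ times a unit of $R[[t]]$. So the completion of $\xi$ generates the module
\begin{equation}\label{MiddleExt}
R[[t]]v_\pm\oplus R((t))v_\mp
\end{equation}
under $\partial_\pm$. For a section $v$ of $\xi$, the polar part of $\partial_\pm^kv$ depends only on a finite jet of $v$. Hence $\xi^\pm/\xi$ can be computed after completion, and at $x_i$ it equals $(R((t))/R[[t]])v_\mp$. This module is free over $R$, so $\xi^\pm$ is flat over the base. We also see that
\[
\xi(*\dv)/\xi=(\xi^+/\xi)\oplus(\xi^-/\xi),
\]
which is the required exactness.\qed

\section{Properties of $\cM$}\label{MODULI}
In this section we prove Proposition~\ref{StackProp} and write down the universal connection.

\subsection{The apparent singularity}
Fix an isomorphism $\Omega_\PP(\dv)\simeq O(2)$.

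\begin{Lemma}\label{Split}
Let $(L,\nabla)$ be a $\C$-point of $\cM$. Then no line subbundle of $L$ is $\nabla$-invariant, and $L\simeq O\oplus O(-1)$.
\end{Lemma}
\begin{proof}
Suppose that $L'$ is an invariant line subbundle. Then $\delta$ acts on $L'|_{n_ix_i}$ by a function $\gamma$ with $(\gamma-a^+)(\gamma-a^-)=0$. The two factors differ by a unit of a local ring, so one of them is a unit and the other is zero. Thus the polar part of $\nabla|_{L'}$ at $x_i$ is $\alpha_i^+$ or $\alpha_i^-$. The residues of $\nabla|_{L'}$ add up to $-\deg L'$, contrary to condition~(c).

Now write $L=O(m)\oplus O(-1-m)$ with $m\ge0$. The connection induces an $O$-linear map $O(m)\to O(-1-m)\otimes O(2)$, which is non-zero by the above. Hence $m=0$.
\end{proof}

Let $(L,\nabla)$ be an $S$-point of $\cM$. By the lemma, $\lambda:=\pr_{1,*}L$ is a line bundle on $S$ whose formation commutes with base change. A lift of $(L,\nabla)$ to $M$ is the same as a trivialization of $\lambda$. In particular, $L\otimes\lambda^{-1}$ has a canonical lift. The map $L\mapsto(L\otimes\lambda^{-1},\lambda)$ is then an isomorphism $\cM\to M\times B(\gm)$, whose inverse is the tensor product. So the universal family on $\cM$ corresponds to $\xi\boxtimes\chi$.

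Next, let $(L,\nabla,s)$ be an $S$-point of $M$. The section $s$ vanishes nowhere, and $L/Os=N\boxtimes O(-1)$ for a line bundle $N$ on $S$. The image of $\nabla s$ in
\[
(L/Os)\otimes\Omega_\PP(\dv)=N\boxtimes O(1)
\]
is non-zero on every fiber by Lemma~\ref{Split}. Its two coefficients therefore generate $N$. They define a morphism $\rho:S\to Q$, whose graph is the zero divisor of this image, together with an isomorphism $N\simeq\rho^*O(1)$. We have constructed $\rho:M\to Q$ and the sequence~\eqref{FirstSeq}.

Along the graph of $\rho$, the section $\nabla s$ is proportional to $s$. The ratio is a global section
\begin{equation}\label{DualCoord}
\mathbf p\in H^0(M,\rho^*\Omega_Q(\dv)).
\end{equation}

\subsection{The normal form}\label{NORMAL}
Keep the notation of Section~\ref{COORD}. Put $a:=a^++a^-$, and let $b$ be the remainder of $a^+a^-$ modulo $f$. The coefficient of $z^3$ in $a$ is the sum of all residues, which is $-d=1$. Let $q$ be the coordinate $z$ on $Q$, and set $M_\infty:=\rho^{-1}(Q-\{\infty\})$. For $g\in\C[z]$ put
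\[
\hat g:=\frac{g(z)-g(q)}{z-q}\in\C[q,z].
\]

\begin{Proposition}\label{NormalForm}
We have $M_\infty=\spec A$, where
\begin{equation}\label{Surface}
A:=\C[q,p,u]\big/\bigl(p^2-a(q)p+b(q)-f(q)u\bigr).
\end{equation}
On $M_\infty\times\Aff$ the bundle $\xi$ has a basis $e_0=s$, $e_1$ such that
\begin{equation}\label{Connection}
\begin{split}
\delta e_0&=p\,e_0+(z-q)e_1,\\
\delta e_1&=(u\hat f+p\hat a-\hat b)e_0+(a(z)-p)e_1.
\end{split}
\end{equation}
The matrix $\Theta$ of this system has trace $a(z)$ and determinant $b(z)-uf(z)$. Finally, $\mathbf p=p\cdot\dif q/f(q)$ on $M_\infty$.
\end{Proposition}
\begin{proof}
Let $(L,\nabla,s)$ be a point of $M_\infty$ over $\spec R$. The bundle $\rho^*O(1)$ is trivial, and~\eqref{FirstSeq} splits because $H^1(\PP,O(1))=0$. Thus $L=Oe_0\oplus O(-\infty)e_1$ with $e_0=s$. The section $e_1$ is unique up to
\[
e_1\mapsto re_1+(r_1z+r_0)e_0,\qquad r\in R^\times,\quad r_0,r_1\in R.
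\]
A connection on this bundle with poles bounded by $\dv$ is given by a matrix over $R[z]$, whose columns are $\delta e_0$ and $\delta e_1$. Regularity at $\infty$ means that $z^{-2}\delta$ preserves the lattice spanned there by $e_0$ and $z^{-1}e_1$. Explicitly,
\[
\Theta=\begin{pmatrix}\theta_{00}&\theta_{01}\\ \theta_{10}&z^3+\theta_{11}\end{pmatrix},\qquad
\deg\theta_{10}\le1,\quad\deg\theta_{00},\deg\theta_{11}\le2,\quad\deg\theta_{01}\le3.
\]
By the definition of $\rho$, the entry $\theta_{10}$ is $z-q$ times a unit of $R$. A unique choice of $r$ makes it equal to $z-q$. Division with remainder by $z-q$ then gives unique $r_0,r_1$ for which $\theta_{00}$ is a constant $p\in R$. This fixes $e_1$; in particular, $(L,\nabla,s)$ has no non-trivial automorphisms.

By Lemma~\ref{Formal}, the formal type is $\alpha$ if and only if $\tr\Theta\equiv a$ and $\det\Theta\equiv b$ modulo $f$. Since $\deg\tr\Theta\le3$ and $\deg\det\Theta\le4$, this means that $\tr\Theta=a$ and $\det\Theta=b-uf$ for a unique $u\in R$. The first equation says that the lower right entry is $a-p$, which has the required form. The second one then reads
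\[
(z-q)\theta_{01}=uf(z)+pa(z)-b(z)-p^2.
\]
It has a solution if and only if the right-hand side vanishes at $z=q$, which is the relation in~\eqref{Surface}. In that case the only solution is $\theta_{01}=u\hat f+p\hat a-\hat b$, and its degree is at most $3$. Thus $R$-points of $M_\infty$ correspond functorially to homomorphisms $A\to R$. The formula for $\mathbf p$ is the first line of~\eqref{Connection} at $z=q$.
\end{proof}

Two different choices of $\infty$ give an open cover of $M$. Hence $M$ is a scheme of finite type and $\rho$ is affine. This completes the proof of Proposition~\ref{StackProp}.

\section{The kernel as a $\cD$-module}\label{KERNEL}
In this section we prove Theorem~\ref{KeyTh}.

\subsection{Two bases}
The relation in~\eqref{Surface} says that $u=f(q)^{-1}(p^2-a(q)p+b(q))$. Replacing $(q,p)$ by $(z,\delta)$, we get the differential operator
\[
H:=f^{-1}(\delta^2-a\delta+b)=f\partial_z^2+(f'-a)\partial_z+b/f.
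\]
For either sign, both $\delta$ and $H$ belong to $\C[z]\langle\partial_\pm\rangle$, because
\begin{equation}\label{InD}
\delta=f\partial_\pm+a^\pm,\qquad
H=\partial_\pm\circ(\delta-a^\mp)+(a^\mp)'+\frac{b-a^+a^-}{f},
\end{equation}
and the last fraction is a polynomial.

Put $\Xi:=\Gamma(M_\infty\times\Aff,\xi)$. By Proposition~\ref{NormalForm}, this is a free $\C[q,z]$-module with basis
\begin{equation}\label{Basis}
u^kp^le_m,\qquad k\ge0,\quad l,m\in\{0,1\}.
\end{equation}

\begin{Lemma}\label{TwoBases}
The elements $H^k\delta^le_m$, where $k\ge0$ and $l,m\in\{0,1\}$, also form a basis of $\Xi$ over $\C[q,z]$.
\end{Lemma}
\begin{proof}
Give the element~\eqref{Basis} weight $2k+l+m$. Let $\Xi_w$ be the $\C[q,z]$-span of those of weight at most $w$. Then $u\,\Xi_w\subset\Xi_{w+2}$, and $p\,\Xi_w\subset\Xi_{w+1}$ by~\eqref{Surface}. The operators $\delta$ and $H$ on $\Xi[f^{-1}]$ commute with $q$, $p$, and $u$. By~\eqref{Connection} and the Leibniz rule, $\delta\,\Xi_w\subset\Xi_{w+1}$.

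We claim that
\begin{equation}\label{HisU}
(H-u)\,\Xi_w\subset\Xi_{w+1}.
\end{equation}
Indeed, $\delta^2e_m=(\Theta^2+f\Theta')e_m$, and $\Theta^2-a\Theta+b=uf$ by the Cayley--Hamilton theorem. Hence $(H-u)e_m=\Theta'e_m$, which lies in $\Xi_{m+1}$ by~\eqref{Connection}. This proves the claim for the elements~\eqref{Basis}. It extends to their multiples by $g\in\C[q,z]$, since
\[
[H,g]=2g'\delta+fg''+(f'-a)g'.
\]

By~\eqref{HisU}, $H^k\delta^le_m$ lies in $\Xi_w$ for $w=2k+l+m$, and is congruent to $u^k\delta^le_m$ modulo $\Xi_{w-1}$. For $w=0$ the only such element is $e_0$. For $w>0$ there are two, and~\eqref{Connection} gives their classes in $\Xi_w/\Xi_{w-1}$:
\begin{align*}
w&=2k+1:& H^ke_1&\equiv u^ke_1,& H^k\delta e_0&\equiv u^kp\,e_0+(z-q)u^ke_1;\\
w&=2k+2:& H^{k+1}e_0&\equiv u^{k+1}e_0,& H^k\delta e_1&\equiv-u^kp\,e_1+\hat f\,u^{k+1}e_0.
\end{align*}
In each weight, the transition matrix from~\eqref{Basis} is triangular with $\pm1$ on the diagonal. The lemma follows.
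\end{proof}

\subsection{Proof of Theorem~\ref{KeyTh}}
Put $W_\infty:=(Q-\{\infty\})\times(P-\{\infty\})$. As $\infty$ runs over $U$, these open sets cover $Q\times P$.

\emph{Step 1. On $W_\infty$, the $O_Q\boxtimes\cD$-module $\cK$ is free with basis $e_0,e_1$.} The set $W_\infty$ is the union of two affine planes, one for each sign. On such a plane, the sections of $O_Q\boxtimes\cD$ form the ring $\Lambda:=\C[q,z]\langle\partial_\pm\rangle$, and the sections of $\cK$ form the module $\Lambda\Xi\subset\Xi[f^{-1}]$. By~\eqref{InD} and Lemma~\ref{TwoBases}, we have $\Xi\subset\Lambda e_0+\Lambda e_1$. So $e_0$ and $e_1$ generate $\Lambda\Xi$.

The operator $H^k\delta^l$ has order $2k+l$ and leading coefficient $f^{k+l}$. Hence these operators form a basis of $\C[q,z,f^{-1}]\langle\partial_z\rangle$ as a left $\C[q,z,f^{-1}]$-module. By Lemma~\ref{TwoBases}, $e_0$ and $e_1$ are linearly independent over $\C[q,z,f^{-1}]\langle\partial_z\rangle$, and therefore over its subring $\Lambda$.

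\emph{Step 2. The quotient by $s$.} By Step~1, the global section $s=e_0$ defines an injective map $O_Q\boxtimes\cD\to\cK$. Its cokernel $\overline\cK$ is free on $W_\infty$, with basis the class $\bar e_1$ of $e_1$. In particular, $\overline\cK$ is torsion-free as an $O$-module.

The product of $s$ with the section $\mathbf p$ from~\eqref{DualCoord} defines a global $O$-linear map
\[
\Omega_Q(\dv)^{-1}\boxtimes O_P\to\cK\to\overline\cK.
\]
On $W_\infty$ it sends the generator $f(q)\partial_q$ to the class of $p\,e_0=\delta e_0+(q-z)e_1$, which is $(q-z)\bar e_1$. Let $\Delta\subset Q\times P$ be the preimage of the diagonal of $Q\times\PP$; it is the Cartier divisor with local equation $q-z$. Since $\overline\cK$ is torsion-free, our map extends uniquely to the line bundle
\[
\cN:=(\Omega_Q(\dv)^{-1}\boxtimes O_P)(\Delta)\simeq O_Q(-1)\boxtimes\wp^*O(1).
\]
On every $W_\infty$ the extension takes a generator of $\cN$ to $\bar e_1$. It therefore induces an isomorphism
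\[
O_Q(-1)\boxtimes\cD(1)\simeq(O_Q\boxtimes\cD)\otimes_O\cN\xrightarrow{\ \sim\ }\overline\cK.
\]
This proves Theorem~\ref{KeyTh}, and completes the proof of Theorem~\ref{MainTh}.\qed

\begin{Remark}
The resemblance between~\eqref{FirstSeq} and~\eqref{SecondSeq} has a simple source. In the associated graded module of $\Xi$ we have
\[
p^2=f(q)u,\quad\delta^2=f(z)u,\quad(\delta-p)e_0=(z-q)e_1,\quad(\delta+p)e_1=u\hat fe_0.
\]
This system of relations is symmetric under $(q,p)\leftrightarrow(z,\delta)$. For $u=1$ the first two relations define two copies of the curve $y^2=f(z)$, an affine part of the generalized elliptic curve in~\cite[Section~6]{AF}. Lemma~\ref{TwoBases} is insensitive to the singularities of this curve, which is why all polar divisors can be treated together.
\end{Remark}

\end{document}
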